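\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\m}{\mathcal}

\begin{document}

\title{A Maximum-Modulus-based Outer Bound on the Zero-Error Capacity of the Binary Adder Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 3pt

\maketitle

\begin{abstract}
Ordentlich and Shayevitz bounded the zero-error capacity region of the binary adder channel by combining a soft Sauer-Perles-Shelah Lemma with a converse for a channel with a common message. We give a short proof of their theorem that needs neither tool. One application of the maximum modulus principle to the distance enumerator of the two codebooks shows that the sum-rate is at most $1.475$, and an elementary calculation shows that this is strictly stronger than their bound at every rate. It also improves on the recent sum-rate bounds of Zhang and of Yu.
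\end{abstract}

\section{Introduction}\label{sec:intro}
In the binary adder channel, each of two users sends a bit and the receiver sees the integer sum of the two bits. Nonempty codebooks $\m{C}_1,\m{C}_2\subseteq\{0,1\}^n$ form a \emph{zero-error codebook pair} if the map $(\ba,\bb)\mapsto\ba+\bb\in\{0,1,2\}^n$ is injective on $\m{C}_1\times\m{C}_2$. Their rates are $R_j=\frac1n\log|\m{C}_j|$, where $\log$ is the base-$2$ logarithm. A point $(R_1,R_2)$ is \emph{admissible} if it lies in the closure of the set of all such rate-pairs.

The best known construction has $R_1+R_2\approx1.3186$~\cite{Yu26}, whereas the classical converse is $R_1+R_2\leq\frac32$~\cite{Lindstrom69}. The first improvements of this converse concerned $R_1$ close to $1$. At $R_1=1$, Urbanke and Li~\cite{UL98} obtained $R_2<0.49216$, and Ordentlich and Shayevitz~\cite{OS15,OS16} lowered this to just under $0.48$. Austrin, Kaski, Koivisto and Nederlof~\cite{AKKN18} then used the reverse small-set expansion theorem to derive $0.4777$ by a short argument, and $R_2\leq0.4228+\sqrt{1-R_1}$ by a longer one. Further progress near this corner appears in~\cite{OPS20,YAC24}. The sum-rate bound was improved only recently: Zhang~\cite{Zhang26} reached $1.4884$ by a projection argument that relies on the common-message converse of~\cite{OS16}, and Yu~\cite{Yu26} reached $1.48007$ by iterating the projection and passing to a continuous limit. Neither of these two values recovers the bound of~\cite{OS15} at $R_1=1$.

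To state that bound, let $h$ be the binary entropy function, let $h^{-1}$ be its inverse with values in $[0,\frac12]$, and put $p\star p\triangleq2p(1-p)$. Define
\begin{align}
L(\eta)&\triangleq h(\eta)+1-\eta,\label{eq:L}\\
J(p,\eta)&\triangleq 2h\left(\frac{1-y}{2}\right)-\frac{1-y^2}{2},\label{eq:J}
\end{align}
where
\begin{align}\label{eq:y}
y=y(p,\eta)\triangleq\begin{cases}
\sqrt{1-2\eta} & \eta\geq p\star p,\\[4pt]
\dfrac{1-\eta-p\star p}{\sqrt{1-2(p\star p)}} & \eta<p\star p,
\end{cases}
\end{align}
and
\begin{align*}
R_\Sigma(r_0,r_1)\triangleq\max_{h^{-1}(r_1)\leq\eta\leq\frac12}\min\{L(\eta),\,J(h^{-1}(r_1),\eta)+r_0\}.
\end{align*}

\begin{theorem}[Ordentlich and Shayevitz~\cite{OS15}]\label{thm:OS}
If $(R_1,R_2)$ is admissible, then
\begin{align*}
R_2<\min_{0\leq\alpha\leq h^{-1}(R_1)}B(R_1,\alpha),
\end{align*}
where
\begin{align*}
B(R_1,\alpha)&\triangleq(1-\alpha)\left(R_\Sigma\left(\frac{\alpha}{1-\alpha},\,\Gamma\right)-\Gamma\right),\\
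\Gamma&\triangleq h\left(\frac{h^{-1}(R_1)-\alpha}{1-\alpha}\right).
\end{align*}
\end{theorem}

We deduce Theorem~\ref{thm:OS}, for all $R_1$ and with strict inequality, from a stronger statement that turns out to be easier to prove.

\begin{theorem}\label{thm:sum}
Every zero-error codebook pair of length $n$ satisfies $|\m{C}_1||\m{C}_2|\leq2^{1.475n}$. Hence $R_1+R_2\leq1.475$ for all admissible $(R_1,R_2)$.
\end{theorem}

To the best of our knowledge, Theorem~\ref{thm:sum} is new. Beyond basic calculus and linear algebra, the only fact we use is the maximum modulus principle: on a closed rectangle, the modulus of an entire function attains its maximum on the boundary.

\section{Proof of Theorems \ref{thm:OS} and \ref{thm:sum}}

Fix a zero-error codebook pair of length $n$, let $M\triangleq|\m{C}_1||\m{C}_2|$, and write $d(\cdot,\cdot)$ for Hamming distance. We work with the distance enumerator
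\begin{align}\label{eq:F}
F(w)\triangleq\sum_{\ba\in\m{C}_1}\sum_{\bb\in\m{C}_2}e^{w(n-2d(\ba,\bb))},
\end{align}
an entire function of $w=s+it$ with $F(0)=M$.

\subsection{Motivation}
Van Tilborg~\cite{Tilborg78} observed that at most $\binom nd2^{\min\{d,n-d\}}$ pairs in $\m{C}_1\times\m{C}_2$ can be at distance $d$. A sum-rate near $\frac32$ therefore forces almost all distances to be near $n/2$. If all the distances were exactly equal, however, a theorem of Ahlswede, El Gamal and Pang~\cite{AEP84} would give $M\leq2^n$. So one needs a quantitative reason why the distances between two large codebooks cannot concentrate too sharply. In~\cite{UL98,AKKN18} that reason is an isoperimetric inequality.

Here it is the analyticity of $F$. Van Tilborg's argument bounds $F$ on vertical lines, and orthogonality bounds it on two horizontal lines. These lines enclose the origin, and so they control $F(0)$.

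\subsection{A Counting Bound on Vertical Lines}
The first lemma is van Tilborg's bound in generating-function form, essentially as it is used in~\cite{AKKN18}.

\begin{lemma}\label{lem:vertical}
If $s=\pm u$ with $u>0$, then
\begin{align*}
|F(s+it)|\leq(e^u+2e^{-u})^n.
\end{align*}
\end{lemma}
\begin{proof}
For $s=-u$, the modulus of the $(\ba,\bb)$ term of~\eqref{eq:F} is a product over the coordinates of $\ba+\bb$, in which the symbol $1$ contributes $e^u$ and the symbols $0,2$ contribute $e^{-u}$. The vectors $\ba+\bb$ are distinct, and the total of these products over all of $\{0,1,2\}^n$ is $(e^u+2e^{-u})^n$.

For $s=u$, argue in the same way with $\ba-\bb$, where now $0$ contributes $e^u$ and $\pm1$ contribute $e^{-u}$. The differences are distinct too, since $\ba-\bb=\ba'-\bb'$ implies $\ba+\bb'=\ba'+\bb$.
\end{proof}

\subsection{An Orthogonality Bound on Horizontal Lines}
The second lemma holds for any two codebooks. For $s=0$ it is a form of Lindsey's Lemma on Hadamard matrices (see~\cite{CG88}), and the usual proof works for every $s$.

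\begin{lemma}\label{lem:horizontal}
If $t=\pm\frac\pi4$, then
\begin{align*}
|F(s+it)|\leq\sqrt{2^nM}\,e^{ns^2}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\mathbf{v}_j\in\{0,1\}^{2^n}$ be the indicator vector of $\m{C}_j$. Then
\begin{align*}
F(w)=\mathbf{v}_1^TK^{\otimes n}\mathbf{v}_2,\qquad
K\triangleq\begin{pmatrix}e^w&e^{-w}\\e^{-w}&e^w\end{pmatrix}.
\end{align*}
The rows of $K$ have squared norm $2\cosh2s$, and their Hermitian inner product is $2\cos2t=0$. Thus $K$ is $\sqrt{2\cosh2s}$ times a unitary matrix, and Cauchy-Schwarz gives $|F(w)|\leq(2\cosh2s)^{n/2}\sqrt M$. Finally, $\cosh2s\leq e^{2s^2}$.
\end{proof}

\subsection{Putting it Together}
To balance the two estimates, we multiply $F$ by the standard Phragm\'en-Lindel\"of auxiliary function for a strip.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $u>0$, $c\triangleq u^2/\cosh\frac{\pi^2}{8u}$, and
\begin{align*}
G(w)\triangleq F(w)\exp\left(nc\cos\frac{\pi w}{2u}\right).
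\end{align*}
Then $G$ is entire, $G(0)=Me^{nc}$, and
\begin{align*}
|G(w)|=|F(w)|\exp\left(nc\cos\frac{\pi s}{2u}\cosh\frac{\pi t}{2u}\right).
\end{align*}
Consider the rectangle $|s|\leq u$, $|t|\leq\frac\pi4$. On its vertical sides the cosine vanishes, so $|G|\leq(e^u+2e^{-u})^n$ by Lemma~\ref{lem:vertical}. On its horizontal sides, Lemma~\ref{lem:horizontal} and the choice of $c$ give
\begin{align*}
|G|\leq\sqrt{2^nM}\exp\left(ns^2+nu^2\cos\frac{\pi s}{2u}\right)\leq\sqrt{2^nM}\,e^{nu^2}.
\end{align*}
The last step uses $\cos\frac{\pi x}{2}=1-2\sin^2\frac{\pi x}{4}\leq1-x^2$ for $|x|\leq1$, which follows from the concavity of the sine on $[0,\frac\pi4]$. By the maximum modulus principle,
\begin{align*}
Me^{nc}\leq\max\left\{(e^u+2e^{-u})^n,\ \sqrt{2^nM}\,e^{nu^2}\right\},
\end{align*}
and therefore
\begin{align*}
\frac{\ln M}{n}\leq\max\left\{\ln(e^u+2e^{-u})-c,\ \ln2+2u^2-2c\right\}.
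\end{align*}
Take $u=0.43$, for which $c>0.0209$ and $\ln(e^u+2e^{-u})<1.0432$. The two terms are then below $1.0223$ and $1.0212$ respectively, while $1.475\ln2>1.0223$.
\end{proof}

What remains is to compare two explicit formulas. The next lemma involves no codebooks, and is verified in Section~\ref{sec:compare}.

\begin{lemma}\label{lem:compare}
For all $0\leq R_1\leq1$ and $0\leq\alpha\leq h^{-1}(R_1)$,
\begin{align*}
R_1+B(R_1,\alpha)\geq1.4751.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:OS}]
By Theorem~\ref{thm:sum} and Lemma~\ref{lem:compare}, an admissible pair satisfies $R_2\leq1.475-R_1<\min_\alpha B(R_1,\alpha)$.
\end{proof}

\section{Proof of Lemma \ref{lem:compare}}\label{sec:compare}
Since $R_\Sigma$ is a maximum over $\eta$, one good choice of $\eta$ suffices. For $0\leq z\leq1$, let
\begin{align*}
\phi(z)&\triangleq1-h\left(\frac{1-z}{2}\right)=\frac{1}{\ln2}\sum_{k\geq1}\frac{z^{2k}}{2k(2k-1)},\\
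\psi(z)&\triangleq2\phi(z)-\frac{z^2}{2},
\end{align*}
so that~\eqref{eq:J} reads $J=\frac32-\psi(y)$. The power series of $\psi$ has nonnegative coefficients, so $\psi$ is increasing and convex. Put
\begin{align*}
p=h^{-1}(R_1),\qquad q=\frac{p-\alpha}{1-\alpha},\qquad r=\frac{\alpha}{1-\alpha}.
\end{align*}
From $0\leq\alpha\leq p\leq\frac12$ we get $0\leq r\leq1$, $0\leq q\leq\frac{1-r}{2}$ and $h^{-1}(\Gamma)=q$. We choose
\begin{align*}
\eta=\frac{1-\lambda r}{2}\in\left[q,\tfrac12\right],\qquad\lambda=\min\left\{\frac{7r}{2},\,\frac12\right\}.
\end{align*}

We first check that $y=y(q,\eta)$ is at most $\frac{r+\lambda}{2}$. In the first case of~\eqref{eq:y}, this is clear because $y=\sqrt{\lambda r}$. In the second case, $x\triangleq1-2q$ satisfies $x\geq r$ and $x^2<\lambda r$. Hence $0<r\leq x<\lambda$, and
\begin{align*}
y=\frac{x^2+\lambda r}{2x}=\frac{r+\lambda}{2}-\frac{(x-r)(\lambda-x)}{2x}\leq\frac{r+\lambda}{2}.
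\end{align*}

Next, $\psi(\frac{r+\lambda}{2})\leq\frac{3r}{4}$. Indeed, the left side is convex in $r$ on each of $[0,\frac17]$ and $[\frac17,1]$, and at the three endpoints
\begin{align*}
\psi(0)=0,\quad\psi(\tfrac{9}{28})<0.101<\tfrac{3}{28},\quad\psi(\tfrac34)<0.64<\tfrac34.
\end{align*}
It follows that $J(q,\eta)+r\geq\frac32+\frac r4$. As $\lambda\leq\frac12$, this is at least $L(\eta)=\frac32+\frac{\lambda r}{2}-\phi(\lambda r)$, and so
\begin{align}\label{eq:RS}
R_\Sigma(r,\Gamma)\geq\frac32+\frac{\lambda r}{2}-\phi(\lambda r).
\end{align}

For fixed $\alpha$, the derivative of $h(p)-(1-\alpha)h(q)$ with respect to $p$ is $h'(p)-h'(q)$, which is nonpositive since $q\leq p$. Comparing with $p=\frac12$, and using $1-\alpha=\frac{1}{1+r}$, we obtain
\begin{align}\label{eq:R1}
R_1-(1-\alpha)\Gamma\geq\frac{r+\phi(r)}{1+r}.
\end{align}
The series for $\phi$ also gives $\phi(r)-\phi(\lambda r)\geq\frac{1-\lambda^2}{2\ln2}r^2\geq0.54r^2$. Together with~\eqref{eq:RS} and~\eqref{eq:R1}, this yields
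\begin{multline*}
(1+r)\big(R_1+B(R_1,\alpha)-1.475\big)\\
\geq0.54r^2+\frac{\lambda r}{2}-0.475r+0.025.
\end{multline*}
Depending on the value of $\lambda$, the right side is
\begin{align*}
2.29r^2-0.475r+0.025\quad\text{or}\quad0.54r^2-0.225r+0.025.
\end{align*}
The minima of these quadratics over the reals are $0.025-0.475^2/9.16$ and $0.025-0.225^2/2.16$, and both exceed $0.0003$. Dividing by $1+r\leq2$ proves the lemma.\ \rule{0.5em}{0.5em}

\section{Discussion}
The proof in~\cite{OS15,OS16} finds a multiply shattered set by shifting, extracts from it a system of equal-sized subcodes, and bounds an entropy optimization problem for that system. The present proof replaces all three steps by two estimates on one function, and it works at each blocklength without error terms. It also accounts for the strict inequality in Theorem~\ref{thm:OS}, which at $\alpha=0$ amounts to $R_1+R_2<\frac32$. The argument in~\cite{OS15} ends with a non-strict inequality, and sum-rate $\frac32$ was first excluded in~\cite{Zhang26}.

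The constant $1.475$ was chosen for ease of verification, and we do not claim that it is the limit of the method. Very near the corner, for $R_1$ above roughly $0.997$, the bound of~\cite{AKKN18} remains stronger than Theorem~\ref{thm:sum}. Lemma~\ref{lem:horizontal} uses neither the zero-error property nor the individual sizes of the codebooks, so it is a natural place to look for further gains.

\end{document}
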